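\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pmt}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Isometric Deformations and Rigidity of Cross Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R45; Secondary 53A05, 35M10}
\keywords{cross cap, Whitney metric, isometric deformation, rigidity}

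\begin{document}
\begin{abstract}
Degenerate quadratic cross caps are known to admit non-trivial isometric deformations. We show that all real analytic cross caps do. In fact, every real analytic Whitney metric is induced by a cross cap in $\R^3$, and its real analytic realizations are parametrized by one convergent power series in one variable. In the $C^\infty$ category, realizations and deformations always exist in the hyperbolic case. In the elliptic case both can fail: a generic flat perturbation of any elliptic Whitney metric has no realization, and there are $C^\infty$ cross caps which are rigid as germs.
\end{abstract}
\maketitle

\section{Introduction}
A germ of a $C^\infty$-map $f:(\R^2,0)\to\R^3$ is a \emph{cross cap} if diffeomorphisms of the source and the target transform it into $(u,uv,v^2)$. After a motion of $\R^3$, there are coordinates $(x,y)$ on the source in which
\begin{equation}\label{eq:normal}
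\begin{gathered}
 f=\bigl(x,\ xy+b(y),\ z\bigr),\qquad b(y)=O(y^3),\\
 z=\tfrac12(a_{20}x^2+2a_{11}xy+a_{02}y^2)+O_3,\qquad a_{02}>0
\end{gathered}
\end{equation}
(cf.\ \cite{W}, \cite{FH}). Here $O_n$ denotes terms of order at least $n$ at the origin. We call the Taylor series of $b$ the \emph{characteristic series} of $f$. The cross cap is \emph{normal} if $b=0$. It is \emph{elliptic}, \emph{hyperbolic} or \emph{degenerate} according as $a_{20}$ is positive, negative or zero. The $2$-jet of \eqref{eq:normal} is the \emph{quadratic cross cap}
\[
 f_Q(u,v):=\Bigl(u,\ uv,\ \tfrac12(a_{20}u^2+2a_{11}uv+a_{02}v^2)\Bigr).
\]

Hasegawa, Honda, Naokawa, Umehara and Yamada \cite{HHNUY} proved that $a_{20}$, $a_{11}$ and $a_{02}$ are intrinsic. They also proved that degenerate quadratic cross caps, which are ruled surfaces, have isometric deformations depending on an arbitrary function. The first fundamental forms of cross caps belong to the class of \emph{Whitney metrics} introduced in \cite{HHNSUY}. Honda, Naokawa, Umehara and Yamada \cite{HNUY1} then showed that a Whitney metric has a unique realization as a \emph{formal} power series for each prescribed characteristic series. They left its convergence open, and asked whether every Whitney metric is induced by a cross cap, and whether every cross cap can be isometrically deformed into a normal one. The realization problem and the existence of isometric deformations are listed again as open in \cite[Section 5]{HNUY2}. For real analytic wave fronts, the corresponding problems are treated in \cite{Ko}, \cite{NUY} and \cite{HNUY2}.

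We answer these questions in both the real analytic and the $C^\infty$ category. In the real analytic category all the answers are affirmative, with no condition on the cross cap. The formal realization converges if and only if its characteristic series does (Theorem~\ref{thm:analytic}), and this describes all real analytic cross caps isometric to a given one.

In the $C^\infty$ category the answer depends on the intrinsic invariant $a_{20}$. If $a_{20}<0$, realizations and isometric deformations exist for every characteristic series (Theorem~\ref{thm:hyperbolic}). If $a_{20}>0$, a Whitney metric can always be changed, without changing its Taylor series, into one with no realization of class $C^6$ (Theorem~\ref{thm:generic}). Moreover, each elliptic quadratic cross cap has the same Taylor series as a $C^\infty$ cross cap which is determined up to congruence by the germ of its first fundamental form (Theorem~\ref{thm:rigid}). We do not decide what happens for degenerate cross caps which are not real analytic.

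Rigidity of germs of regular surfaces at flat points goes back to Efimov \cite{E}; see also \cite{U}. A $C^\infty$ Riemannian metric with no local isometric immersion in $\R^3$ was recently constructed in \cite{O}. Our non-existence proof has the same outline as the patch obstruction there: a solution is controlled from both sides of a negatively curved region, the metric is perturbed in a thin strip, and Baire's theorem is applied. The uniform regularity used in \cite{O} comes from positive curvature surrounding the negatively curved region. This configuration does not occur near a cross cap, and we use a counting argument instead. The other tools are classical and are credited where they are used.

\section{Isometric deformations of real analytic cross caps}\label{sec:analytic}
Throughout the paper we set $a:=a_{20}/a_{02}$. Products of differentials are symmetric products, and \emph{flat} means vanishing to infinite order at the origin.

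\begin{definition}
A \emph{Whitney metric} is a germ of a $C^\infty$ symmetric tensor which, in suitable coordinates $(u,v)$, satisfies
\begin{equation}\label{eq:whitney}
 g=E\,du^2+2F\,du\,dv+G\,dv^2=df_Q\cdot df_Q+O_3
\end{equation}
for a quadratic cross cap $f_Q$. We always fix such coordinates. A \emph{realization} of $g$ is a map germ $f$ into $\R^3$ with $df\cdot df=g$. It is \emph{normalized} if $f=f_Q+O_3$. Two germs are \emph{isometric} if they have the same first fundamental form, and \emph{congruent} if they differ by an isometry of $\R^3$.
\end{definition}

The coordinate-free definition in \cite{HHNSUY} is reduced to \eqref{eq:whitney} by Theorem 4.11 of that paper. Only a finite jet of the coordinate change matters, so the coordinates may be taken real analytic if $g$ is. The tensor \eqref{eq:whitney} is positive definite off the origin, since
\begin{equation}\label{eq:det}
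 EG-F^2=u^2+(a_{11}u+a_{02}v)^2+O_3.
\end{equation}
A cross cap in the form \eqref{eq:normal} is a normalized realization of its own metric.

Let $f$ be a $C^3$ realization of $g$. Then $f_v(0)=0$. As shown in \cite[Section 3]{HHNUY}, the Gram matrix of $f_u,f_{uv},f_{vv}$ at the origin is
\[
 \pmt{E&F_u&F_v\\ F_u&G_{uu}/2&G_{uv}/2\\ F_v&G_{uv}/2&G_{vv}/2},
\]
and the inner products of these vectors with $f_{uu}$ are $E_u/2$, $F_{uu}-E_{uv}/2$ and $F_{uv}-E_{vv}/2$. These values are the same as for $f_Q$. Hence \emph{each realization is congruent to exactly one normalized realization}. In particular, $C^\infty$ realizations are cross caps, by Whitney's criterion.

A formal map $f=(X,Y,Z)=f_Q+O_3$ can be written uniquely as $(x,xy+b(y),z)$ with $y=v+O_2$ and $b=O(y^3)$, by comparing the terms of $Y$ degree by degree. Since $dY=y\,dX+(x+b'(y))\,dy$, the formal curve $X_uY_v=X_vY_u$ is $x+b'(y)=0$. It has the form $u=c(v)=O(v^2)$, and
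\begin{equation}\label{eq:contour}
 Y_u=yX_u,\qquad Y_v=yX_v,\qquad X=-b'(y)\qquad\text{on } u=c(v).
\end{equation}
These formulas show that $b$ converges if $f$ does.

The next lemma is essentially the main theorem of \cite{HNUY1}. We include a short proof, because we need the dependence on $b$.

\begin{lemma}\label{lem:formal}
For each Whitney metric $g$ and each formal series $b=O(y^3)$, there is a unique formal normalized realization with characteristic series $b$. Its coefficients are polynomials in those of $b$, which may be complex.
\end{lemma}
\begin{proof}
Let $x_n,y_n,z_n$ be the homogeneous parts of degree $n$ of $x,y,z$. The terms of degree at most two in $df\cdot df=g$ say only that $x_3=0$. For $n\ge3$, set $(\xi,\eta,\zeta):=(x_{n+1},uy_{n-1},z_n)$. The terms of degree $n$ prescribe $df_Q\cdot d(\xi,\eta,\zeta)$ as a polynomial in the coefficients of $b$ and those found earlier. This is a linear system of $3n+3$ equations in $3n+3$ unknowns, so it suffices to show that its kernel is zero.

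Put $\alpha:=\eta+a_{11}\zeta$ and $\beta:=a_{02}\zeta$. The homogeneous system is
\[
 du\,d\xi+d(uv)\,d\alpha+(au\,du+v\,dv)\,d\beta=0.
\]
Eliminating $\xi$, we get $u\alpha_v+v\beta_v=0$ and $u\alpha_{uu}+v\beta_{uu}+a\beta_v=0$. Let $\alpha_j,\beta_j$ be the coefficients of $u^jv^{n-j}$, with $\beta_{n+1}:=0$. Then $\beta_0=0$ and
\begin{align*}
 (n-j)\alpha_j+(n-j-1)\beta_{j+1}&=0 &&(0\le j\le n-1),\\
 j(j-1)\alpha_j+j(j+1)\beta_{j+1}&=-a(n-j+1)\beta_{j-1} &&(1\le j\le n).
\end{align*}
Since $u$ divides $\eta$, we have $\alpha_0=0$, and so $\beta_1=0$. For $1\le j\le n-1$, the determinant with respect to $(\alpha_j,\beta_{j+1})$ is $j(2n-j-1)\ne0$. By induction, and by the equation for $j=n$, we get $\alpha=\beta=0$. Hence $\xi=0$ as well.
\end{proof}

\begin{theorem}\label{thm:analytic}
Let $g$ be a real analytic Whitney metric. For each convergent real series $b=O(y^3)$, there is a unique real analytic normalized realization $f_b$ of $g$ with characteristic series $b$. Every real analytic realization of $g$ is congruent to exactly one $f_b$. For any two such series $b$ and $\hat b$, the maps $f_{(1-\lambda)b+\lambda\hat b}$ $(0\le\lambda\le1)$ are defined on a common neighborhood of the origin and are real analytic in $(u,v,\lambda)$.
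\end{theorem}

\begin{proof}
We must show that the formal solution $f=f_Q+\tau$ of Lemma~\ref{lem:formal} converges. Write $\tau=(\xi,\eta,\zeta)=O_3$. We straighten the formal curve $u=c(v)$, blow up the origin, and use a majorant norm of Cauchy--Kovalevskaya type.

\smallskip\noindent\emph{Step 1: the equations.}
Substitute $u=w+c(v)$ in all series, and put $\theta:=w/v$. Subscripts $u,v$ denote derivatives taken before the substitution, and $\partial_1,\partial_2$ denote the derivatives in the coordinates $(w,v)$. Thus $\partial_1\phi=\phi_u$ and $\partial_2\phi=\phi_v+c'\phi_u$. Consider the lists
\[
 \vect S:=(\tau_u/v,\ \tau_v/v,\ c/v),\qquad \vect T:=(\tau_{uu},\ \tau_{uv},\ \tau_{vv},\ c').
\]
Their scalar entries are series in $v$ without constant term whose coefficients are polynomials in $\theta$. We write $A\equiv B$ if $A-B=\Phi(\theta,v,\vect S,\vect T)$ for a convergent power series $\Phi$, determined by $g$ and $b$, each monomial of which contains $v$, or an entry of $\vect S$, or two factors from $\vect T$. Note that $u=v(\theta+c/v)$.

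For $i,j,k\in\{u,v\}$, the products $f_{ij}\cdot f_k$ are the Christoffel symbols of the first kind of $g$. By \eqref{eq:whitney}, it follows that
\[
 \tau_{ij}\cdot(f_Q)_k+(f_Q)_{ij}\cdot\tau_k+\tau_{ij}\cdot\tau_k
\]
is a given analytic function of $(u,v)$ of order at least two. Taking $k=u$, and then taking $k=v$ and dividing by $v$, we obtain
\begin{equation}\label{eq:first}
 \xi_{ij}\equiv0,\qquad \theta\eta_{ij}+(a_{02}+a_{11}\theta)\zeta_{ij}\equiv0.
\end{equation}
In the same way, the identity $f_{uu}\cdot f_{vv}-f_{uv}\cdot f_{uv}=F_{uv}-(E_{vv}+G_{uu})/2$ gives
\[
 a_{20}\zeta_{vv}+a_{02}\zeta_{uu}-2\eta_{uv}-2a_{11}\zeta_{uv}\equiv0.
\]
Multiplying by $a_{02}+a_{11}\theta$ and using \eqref{eq:first}, we get $\theta\eta_{uu}+2\eta_{uv}+a\theta\eta_{vv}\equiv0$. So $p:=\eta_u$ and $q:=\eta_v$ satisfy
\begin{equation}\label{eq:pq}
 \theta\,\partial_1p+2\,\partial_2p\equiv-a\theta\,\partial_2q,\qquad \partial_1q\equiv\partial_2p.
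\end{equation}

On $w=0$, \eqref{eq:contour} reads
\[
 y=\frac{v+\eta_u}{1+\xi_u},\qquad c+q=y\,\xi_v,\qquad c+\xi=-b'(y).
\]
Here $y/v$ and $\partial_2y$ are convergent series in $v,\vect S,\vect T$. We differentiate the last two equations in $v$. Since $b''(0)=0$, we find
\begin{equation}\label{eq:data}
 c'\equiv0,\qquad \partial_2q\equiv0\qquad\text{on }\theta=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the norms.}
For a positive integer $m$ and $\epsilon,\rho\in(0,1)$, set
\[
 \Bigl\|\sum A_{jn}\theta^jv^n\Bigr\|:=\sum_{n\le m}\sum_j|A_{jn}|\,\omega_{j,n},\qquad
 \omega_{j,n}:=\frac{j!\,n!}{(j+n)!}\,\epsilon^j\rho^n.
\]
This seminorm is submultiplicative, because $\binom{j+j'+n+n'}{j+j'}\ge\binom{j+n}{j}\binom{j'+n'}{j'}$. It does not increase under restriction to $\theta=0$. Let $S$ and $T$ be the sums of the seminorms of the entries of $\vect S$ and $\vect T$. They are polynomials in $\rho$ vanishing at $\rho=0$.

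There is $\delta\in(0,1)$ such that each of the finitely many series $\Phi$ that we use satisfies
\[
 \|\Phi\|\le C\E,\qquad \E:=\rho+S+T^2,
\]
whenever $\epsilon,\rho,S,T\le\delta$. Here and below, constants are independent of $m$ and $\rho$. Fix $\epsilon\le\delta$ with $|a|\epsilon^2\le1/2$ and $|a_{11}|\epsilon\le a_{02}/2$.

For $\phi=\sum\phi_{jk}w^jv^k$, write $n=j+k$ and put $[\phi]:=\sum_{1\le n\le m+1}n|\phi_{jk}|\,\omega_{j,n-1}$. We have
\[
 \partial_1(w^jv^k)=j\theta^{j-1}v^{n-1},\qquad \partial_2(w^jv^k)=k\theta^jv^{n-1},
\]
and $\epsilon j\,\omega_{j-1,n-1}=(j+n-1)\,\omega_{j,n-1}$ for $j\ge1$. Comparing coefficients, we obtain
\begin{equation}\label{eq:norms}
\begin{gathered}
 \epsilon\|\partial_1\phi\|\le2[\phi],\qquad
 \|\partial_2\phi\|\le[\phi]\le\|\theta\,\partial_1\phi+2\,\partial_2\phi\|,\\
 [\phi]\le\epsilon\|\partial_1\phi\|+\bigl\|\partial_2\phi|_{\theta=0}\bigr\|.
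\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: the estimate.}
Suppose that $\rho,S,T\le\delta$. By \eqref{eq:pq}, \eqref{eq:data} and \eqref{eq:norms},
\[
 [p]\le|a|\epsilon[q]+C\E,\qquad [q]\le\epsilon[p]+C\E.
\]
Hence $[p]+[q]\le C\E$, and so $\|\eta_{ij}\|\le C\E$. Now \eqref{eq:first} and \eqref{eq:data} yield
\[
 T\le C(\rho+S+T^2).
\]
If $\phi$ is $c$ or a component of $\tau_u$ or $\tau_v$, then $[\phi]\le CT$ by \eqref{eq:norms}. Separating the terms of $\phi$ of degree at most $n_0$, we get
\[
 S\le C(n_0)\rho+CT/n_0
\]
for every $n_0$, where the second constant is independent of $n_0$. Fix $n_0$ large. Then there are $\delta'\in(0,\delta]$ and $C'\ge1$ such that $\rho\le\delta$ and $S+T\le\delta'$ imply $S+T\le C'\rho$. By continuity in $\rho$, we have $S+T\le\delta'$ for $\rho=\delta'/(2C')$ and for all $m$.

Since $\omega_{j,n}\ge(\epsilon\rho/4)^n$ for $j\le n$, the series $c'(v)$ and $\tau_{ij}(w+c(v),v)$ converge. Hence $f$ converges.

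Finally, replace $b$ by $(1-\lambda)b+\lambda\hat b$, with $\lambda$ complex and $|\lambda|\le2$. By Lemma~\ref{lem:formal}, the coefficients of $f$ and $c$ are polynomials in $\lambda$, and all the constants above can be taken uniform in $\lambda$. So $f$ is holomorphic in $(u,v,\lambda)$ for small $(u,v)$ and $|\lambda|<2$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Every real analytic cross cap has non-trivial real analytic isometric deformations with infinite dimensional freedom. Any two isometric real analytic cross caps are, up to a congruence, joined by such a deformation. In particular, every real analytic cross cap can be isometrically deformed into a normal cross cap.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:analytic} to the first fundamental form, with $\hat b$ arbitrary. For the last assertion, take $\hat b=0$.
\end{proof}

\section{Isometric deformations of hyperbolic cross caps}\label{sec:hyperbolic}
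For hyperbolic cross caps, analyticity is not needed.

\begin{theorem}\label{thm:hyperbolic}
Let $g$ be a $C^\infty$ Whitney metric with $a_{20}<0$. Then every formal series $b=O(y^3)$ is the characteristic series of a normalized $C^\infty$ realization of $g$. Given such a realization $f$ and any formal series $\hat b=O(y^3)$, there is a $C^\infty$ isometric deformation $f_\lambda$ $(0\le\lambda\le1)$ with $f_0=f$ such that $f_\lambda$ has characteristic series $(1-\lambda)b+\lambda\hat b$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:formal} and Borel's theorem, there is a $C^\infty$ family $\tilde f_\lambda$ whose Taylor series is the formal realization for $(1-\lambda)b+\lambda\hat b$. If $f$ is given, we add the flat map $f-\tilde f_0$, so that $\tilde f_0=f$. We mark the quantities belonging to $\tilde f_\lambda$ with a tilde. Then $g-\tilde g$ is flat. It suffices to correct $\tilde f_\lambda$ to a realization by a smooth family of flat maps which vanishes for those $\lambda$ with $\tilde g=g$.

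\smallskip\noindent\emph{Step 1: the Codazzi equations.}
A direct computation gives
\[
 \sqrt{\det\tilde g}\ \widetilde{\II}=a_{02}(au\,du^2-2v\,du\,dv+u\,dv^2)+O_2.
\]
Since $(\det g)^2K$ is a polynomial in $E,F,G$ and their derivatives, the Gaussian curvature $K$ of $g$ satisfies
\begin{equation}\label{eq:K}
 (\det g)^2K=a_{02}(a_{20}u^2-a_{02}v^2)+O_3.
\end{equation}
So $K<0$ on a punctured disc. We pass to its double cover, setting
\[
 v+i\sqrt{-a}\,u=(x_1+ix_2)^2,\qquad x:=(x_1,x_2).
\]
We say that a function of $(x,\lambda)$ has \emph{order $k$} if its derivatives of each order $j$ are $O(|x|^{k-j})$. By \eqref{eq:det} and \eqref{eq:K}, and since the first derivatives of $E,F,G$ vanish at the origin, the Christoffel symbols of $g$ and the components of $d\log|K|$ in the coordinates $x$ have order $-1$. They differ from those of $\tilde g$ by flat functions.

The form $au\,du^2-2v\,du\,dv+u\,dv^2$ is a non-zero constant multiple of $|x|^4dx_1dx_2$. Hence the asymptotic directions of $\tilde f_\lambda$ are
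\[
 X_1=\partial_1+\alpha_1\partial_2,\qquad X_2=\partial_2+\alpha_2\partial_1\qquad(\partial_i:=\partial/\partial x_i),
\]
where $\alpha=(\alpha_1,\alpha_2)$ is an even function $\tilde\alpha$ of order $2$.

Following the classical method of Riemann invariants (cf.\ \cite{HH}), we take $\alpha$ as the unknown. Let $dA$ and $\nabla$ be the area form and the connection of $g$. Define $\II$ by
\[
 \II(X_i,X_i)=0,\qquad \II(X_1,X_2)=k\,dA(X_1,X_2),\qquad k=\pm\sqrt{-K},
\]
with the same sign as for $\tilde f_\lambda$. The Gauss equation then holds. Since $dA$ is parallel,
\[
 (\nabla_{X_2}\II)(X_1,X_1)=-2k\,dA(X_1,\nabla_{X_2}X_1),\quad
 (\nabla_{X_1}\II)(X_1,X_2)=(X_1k)\,dA(X_1,X_2).
\]
With the analogous identities for $X_2$, the Codazzi equations become
\[
 4\det(X_i,\nabla_{X_j}X_i)+(X_i\log|K|)\det(X_i,X_j)=0\qquad(\{i,j\}=\{1,2\}).
\]
They express $X_j\alpha_i$ as a polynomial in $\alpha$ with coefficients of order $-1$. Put $\alpha=\tilde\alpha+\phi$ and subtract the equations for $\tilde f_\lambda$. We get
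\begin{equation}\label{eq:transport}
 \bigl(\partial_j+(\tilde\alpha_j+\phi_j)\partial_i\bigr)\phi_i=e_i+H_i(\phi)\qquad(\{i,j\}=\{1,2\}).
\end{equation}
Here $e$ is flat and vanishes when $\tilde g=g$, and $H_i$ is a polynomial without constant term whose coefficients have order $-1$. Both $e$ and these coefficients are odd in $x$.

\smallskip\noindent\emph{Step 2: a flat solution.}
We solve \eqref{eq:transport} with $\phi_i=0$ on $x_j=0$, in the region $\varrho:=|x_1|+|x_2|\le\varrho_0$, where $|\tilde\alpha|\le1/4$. Put $|h|_N:=\sup\varrho^{-N}|h|$. First multiply $e$ by $\chi(|x|/\delta)$, where $\chi$ vanishes near $0$ and equals $1$ near $\infty$. All the norms $|\partial^\gamma e|_N$ remain bounded, and tend to $0$ with $\varrho_0$, uniformly in $\delta$.

Set $\phi^0:=0$. Let $\phi^{n+1}$ solve the linear problem obtained by inserting $\phi^n$ in the vector fields and in $H$. If $|\phi^n|\le1/4$, then $\varrho$ increases at rate at least $1/2$ along the integral curves of $X_j$ as they move away from $x_j=0$. So $\phi^{n+1}$ is well defined, smooth and even, and it vanishes near the origin. Moreover,
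\begin{equation}\label{eq:gain}
 |\psi|_N\le\frac2N\,|X_j\psi|_{N-1}
\end{equation}
for every $\psi$ vanishing on $x_j=0$ and near the origin.

Let $M_l^n:=\max_{|\gamma|=l}|\partial^\gamma\phi^n|_{N-l}$, with derivatives taken in $(x,\lambda)$. We apply \eqref{eq:gain} to the derivatives of $\phi_i^{n+1}$ in $(x_i,\lambda)$, which vanish on $x_j=0$. The derivatives involving $x_j$ are then read off from the equation. For $N>2l$ this gives
\begin{equation}\label{eq:iteration}
 M_l^{n+1}\le\frac{C_l}{N}\bigl(M_l^n+M_l^{n+1}\bigr)+C_l\,\mathcal R_l,
\end{equation}
provided that the first derivatives of $\phi^n$, and of $\phi^{n+1}$ if $l\ge2$, are bounded by $1$. Here $C_l$ is independent of $N,n,\delta$ and of small $\varrho_0$, and
\[
 \mathcal R_0=|e|_{N-1},\qquad \mathcal R_1=|e|_{N-1}+|\partial e|_{N-2}+M_0^n.
\]
For $l\ge2$, $\mathcal R_l$ is bounded in terms of weighted norms of derivatives of $e$, and of derivatives of $\phi^n,\phi^{n+1}$ of order less than $l$.

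Choose one large $N$, and then $\varrho_0$ small. By \eqref{eq:iteration} with $l=0,1$ and induction on $n$, we have $M_0^n,M_1^n\le1/4$ for all $n$. Thus all the provisos hold. Now keep $\varrho_0$ fixed. By induction on $l$, \eqref{eq:iteration} bounds $M_l^n$ uniformly in $n$ and $\delta$, for every sufficiently large $N$. Applying \eqref{eq:gain} to differences, we also get
\[
 |\phi^{n+1}-\phi^n|_N\le(C/N)\,|\phi^n-\phi^{n-1}|_N.
\]
So $\phi^n$ converges with all derivatives. Letting $\delta\to0$ along a subsequence, we obtain a flat even solution $\phi$ of \eqref{eq:transport}. It is smooth in $(x,\lambda)$ and vanishes for those $\lambda$ with $\tilde g=g$.

\smallskip\noindent\emph{Step 3: integration.}
The form $\II$ descends to the punctured $(u,v)$-disc, and $\II-\widetilde\II$ is flat. Orthonormalize $\partial_u,\partial_v$ with respect to $g$ and to $\tilde g$. Let $\Omega$ and $\tilde\Omega$ be the resulting $\mathfrak{so}(3)$-valued connection forms of $(g,\II)$ and $(\tilde g,\widetilde\II)$. Then $\tilde\Omega=\tilde P^{-1}d\tilde P$, where $\tilde P$ is the adapted frame of $\tilde f_\lambda$.

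All derivatives of $\tilde P$ grow at most like powers of $1/|x|$. Hence $\Theta:=\tilde P(\Omega-\tilde\Omega)\tilde P^{-1}$ extends to a smooth flat form on the whole disc. By the Gauss and Codazzi equations, $d\Theta+\Theta\wedge\Theta=0$. So $\Theta=A^{-1}dA$ for a smooth $SO(3)$-valued map $A$ with $A-I$ flat.

The frame $A\tilde P=(\vect e_1,\vect e_2,\vect e_3)$ has connection form $\Omega$. If $\omega^1,\omega^2$ is the coframe of $g$, then $\omega^1\vect e_1+\omega^2\vect e_2$ is closed and differs from $d\tilde f_\lambda$ by a flat form. Its primitive vanishing at the origin is the required $f_\lambda$.
\end{proof}

\section{Infinitesimal bendings of elliptic cross caps}\label{sec:linear}
From now on $a_{20}>0$. We use the coordinates $s:=\sqrt a\,u+v$ and $t:=\sqrt a\,u-v$, and put $r:=\sqrt{s^2+t^2}$. There is a basis $\vect e_0,\vect e_1,\vect e_2$ of $\R^3$, in general not orthonormal, such that
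\[
 f_Q=(s+t)\vect e_0+\tfrac12s^2\vect e_1+\tfrac12t^2\vect e_2.
\]
The Gaussian curvature of $f_Q$ has the sign of $st$. Let
\[
 \Gamma:=\{s/2\le-t\le2s\},
\]
and let $\Sigma$ be the closure of the complement of $\Gamma\cup(-\Gamma)$. Thus $\Sigma$ consists of two sectors, each containing a positively curved quadrant, and $\Gamma$ lies between them. We shall see that an infinitesimal bending is almost determined on $\Sigma$ by a small number of its values. Prescribing it on both sides of $\Gamma$ is then an overdetermined problem.

Fix a closed disc $\mathbb B$ about the origin and a bounded set $\F\subset C^5(\mathbb B,\R^3)$ of maps of the form $f_Q+O_3$. For $f_1,f_2\in\F$, we use the classical substitution
\begin{equation}\label{eq:mid}
 m:=\frac{f_1+f_2}2,\quad \tau:=f_1-f_2,\qquad 2\,d\tau\cdot dm=df_1\cdot df_1-df_2\cdot df_2.
\end{equation}
Constants in this section may depend on $\F$ and on the exponents $N,M$ below, but not on $f_1,f_2$ or on the small parameter $\epsilon$.

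Near the origin $m_s,m_{ss},m_{tt}$ form a basis, so we can write
\begin{align*}
 m_{st}&=\mu_0m_s+\mu_1m_{ss}+\mu_2m_{tt},\\
 m_s-m_t&=\nu_0m_s+(s+\nu_1)m_{ss}-(t+\nu_2)m_{tt}.
\end{align*}
The functions $\mu_i=O(r)$ and $\nu_i=O(r^2)$ are bounded in $C^3$. For a $1$-form $U=p\,ds+q\,dt$, which we identify with the pair $(p,q)$, define $LU=(L_1U,L_2U)$ by
\begin{align*}
 L_1U&:=p_t+q_s-2(\mu_0p+\mu_1p_s+\mu_2q_t),\\
 L_2U&:=(s+\nu_1)p_s-(t+\nu_2)q_t-p+q+\nu_0p.
\end{align*}
For a symmetric tensor $h=h_{11}ds^2+2h_{12}\,ds\,dt+h_{22}dt^2$, put
\[
 \ell(h):=\bigl(2(h_{12}-\mu_1h_{11}-\mu_2h_{22}),\ (s+\nu_1)h_{11}-(t+\nu_2)h_{22}\bigr).
\]
By the Leibniz rule, any $\R^3$-valued functions $\eta$ and $\bar m$ satisfy
\begin{equation}\label{eq:leibniz}
 L(\eta\cdot d\bar m)=\ell(d\eta\cdot d\bar m)+\eta\cdot L(d\bar m),\qquad L(dm)=0.
\end{equation}
In particular, $L(\tau\cdot dm)=0$ wherever $f_1$ and $f_2$ induce the same metric.

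\begin{lemma}\label{lem:sampling}
Let $N\ge2$. For each small $\epsilon>0$ there is a set $Z\subset\Sigma\cap\mathbb B$ of at most $C|\log\epsilon|$ points with the following property. If $f_1,f_2\in\F$, if $U=\tau\cdot dm$ satisfies $LU=0$ on $\Sigma$, and if $|\tau|\le\epsilon^{N+1}$ on $Z$, then
\[
 |U|\le C\epsilon^N\qquad\text{on }\Sigma\cap\{r\le10\epsilon\}.
\]
\end{lemma}
\begin{proof}
Let $W(r):=\min\{1,(\epsilon/r)^N\}$ and $\|U\|_j:=\sum_{|\gamma|\le j}\|W\partial^\gamma U\|_{L^2(\Sigma)}$. Derivatives and measure refer to the coordinates given by $\log r$ and the polar angle. Put $\hat L:=(rL_1,L_2)$. We claim that, for some $r_0>0$ independent of $\epsilon$,
\begin{equation}\label{eq:apriori}
 \|U\|_2\le C\bigl(\|\hat LU\|_2+\|U\|_1\bigr)
\end{equation}
for all $U\in C^3$ with compact support in $\{0<r<r_0\}$. No condition is imposed on the boundary rays of $\Sigma$. The proof uses a multiplier in the manner of Friedrichs \cite{Fr}, and is an elementary instance of a radial point estimate (cf.\ \cite{V}).

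Near the positive $s$-axis, use $x:=\log s$ and $y:=t/s\in[-1/2,1]$. Up to an invertible matrix factor, $\hat LU$ equals $\mathcal PU:=U_x-AU_y-BU$, where
\[
 A=\pmt{y&y\\-1&y}+O(r),\qquad B=\pmt{1&-1\\0&0}+O(r).
\]
The error terms are $O(r)$ together with two derivatives. Put
\[
 S:=\pmt{0&1\\1&\kappa},\qquad \kappa:=\frac{A_{22}-A_{11}}{A_{21}}=O(r),
\]
so that $S$ and $SA$ are symmetric.

Let $\Lambda\ge1$, and suppose first that $U$ vanishes for $y\ge1/(8\Lambda)$. The vector $V=(P,Q):=U_{yy}$ satisfies
\[
 V_x-AV_y-(2A_y+B)V=\partial_y^2\mathcal PU+O(|U|+|U_y|).
\]
Take the inner product with $-wSV$, where $w:=W(s)^2e^{2\Lambda y}$, and integrate over $y\ge-1/2$. The left-hand side becomes
\[
 \iint V\cdot\Bigl(\tfrac12(wS)_x-\tfrac12(wSA)_y+wS(2A_y+B)\Bigr)V-\frac12\int_{y=-1/2}w\,V\cdot SAV.
\]
We omit the terms $O(r)$ for the moment. Then $-V\cdot SAV=P^2-2yPQ-yQ^2$, which is positive definite at $y=-1/2$. The first integrand is $w$ times
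\[
 \Lambda(P^2-2yPQ-yQ^2)+\tfrac12Q^2+(4+2W_x/W)PQ.
\]
For $-1/2\le y\le1/(8\Lambda)$ we have $P^2-2yPQ-yQ^2\ge P^2/2-Q^2/(4\Lambda)$. Since $|W_x/W|\le N$, the last display is at least $|V|^2/8$ if $\Lambda=\Lambda(N)$ is large. Having fixed $\Lambda$, we take $r_0$ so small that the omitted terms destroy neither positivity. By the Cauchy--Schwarz inequality, $\|U_{yy}\|_0$ is bounded by the right-hand side of \eqref{eq:apriori}. The equation $U_x=\mathcal PU+AU_y+BU$ then bounds $U_{xy}$ and $U_{xx}$.

The other three half-axes are treated in the same way, using the symmetries $(s,t,p,q)\mapsto(t,s,q,p)$ and $(s,t)\mapsto(-s,-t)$ of the system with $\mu_i=\nu_i=0$. The symbol of that system at a covector $(k_1,k_2)$ has determinant $-(sk_1^2+tk_2^2)$. So, for small $r_0$, $\hat L$ is uniformly elliptic on any given closed subsector of $\{st>0\}$. Summing interior elliptic estimates over boxes of unit length in $\log r$, we bound the part of $\|U\|_2$ coming from such a subsector by the right-hand side of \eqref{eq:apriori}. For general $U$, apply the previous estimate to $\chi(y)U$, where $\chi=1$ for $y\le1/(16\Lambda)$ and $\chi=0$ for $y\ge1/(8\Lambda)$. The commutator $[\hat L,\chi]$ has order zero and is supported in an elliptic subsector. This proves \eqref{eq:apriori}.

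Now let $U$ be as in the statement. Let $U':=\chi_1(r)U$, where $\chi_1$ is supported in $(\epsilon^N,r_0)$, equals $1$ on $[2\epsilon^N,r_0/2]$, and has bounded derivatives in $\log r$. In our coordinates, $U$ and its first two derivatives are $O(r)$. Hence $\|\hat LU'\|_2\le C\epsilon^N$.

On a fixed rectangle, $H^2$ embeds compactly in $H^1\cap C^0$. So for each $\delta>0$ there are a finite set $Z_\delta$ and a constant $C_\delta$ such that
\[
 \|\phi\|_{H^1}\le\delta\|\phi\|_{H^2}+C_\delta\max_{Z_\delta}|\phi|.
\]
Apply this to the $O(|\log\epsilon|)$ congruent rectangles of unit length in $\log r$ which cover $\Sigma\cap\{\epsilon^N\le r\le r_0\}$. On each of them, $W$ varies by a factor at most $e^N$. Let $Z$ be the union of the finite sets. For small fixed $\delta$, \eqref{eq:apriori} gives
\[
 \|U'\|_2\le C\epsilon^N+C|\log\epsilon|\,\epsilon^{N+1}\le C\epsilon^N.
\]
The Sobolev inequality proves the assertion for $2\epsilon^N\le r\le10\epsilon$. For smaller $r$ it follows from $U=O(r)$.
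\end{proof}

In the quadrant $s>0>t$ we introduce positive coordinates $\alpha,\beta$ and set
\begin{equation}\label{eq:char-coord}
 s=\epsilon\alpha^2,\quad t=-\epsilon\beta^2,\quad \varrho:=\min\{\alpha,\beta\},\quad
 H_\pm:=2L_2U\pm2\sqrt{-st}\,L_1U.
\end{equation}
We use the maximum norm for pairs such as $H=(H_+,H_-)$.

\begin{lemma}\label{lem:diagonal}
On $\Gamma$, for small $r>0$, there is a matrix function $T=I+O(r)$ such that $R=(R_+,R_-):=T(\alpha p+\beta q,\ \alpha p-\beta q)$ satisfies
\begin{equation}\label{eq:diagonal}
 (\partial_\alpha+\lambda_\pm\partial_\beta)R_\pm=\vect c_\pm\cdot R+H_\pm+O(r)|H|,
\end{equation}
where $\lambda_\pm=\mp1+O(r)$ and $|\vect c_\pm\cdot R|\le4|R|/\varrho$. If $m$ is $C^\infty$ and $m-f_Q$ vanishes to infinite order along the axes, the same holds on the whole open quadrant for small $r$.
\end{lemma}
\begin{proof}
If $\mu_i=\nu_i=0$, a direct computation gives
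\[
 (\partial_\alpha\mp\partial_\beta)(\alpha p\pm\beta q)=3(p-q)+H_\pm,
\]
and $|p-q|\le\max_\pm|\alpha p\pm\beta q|/\varrho$. In general, since $p_s=\alpha p_\alpha/(2s)$ and $q_t=\beta q_\beta/(2t)$, the coefficients of the principal part are changed by combinations of
\[
 \nu_1/s,\qquad \nu_2/t,\qquad \mu_1\sqrt{-st}/s,\qquad \mu_2\sqrt{-st}/t.
\]
On $\Gamma$ these are $O(r)$, and their gradients in $(\alpha,\beta)$ are $O(r/\varrho)$. Under the additional hypothesis this holds on the whole quadrant, because $s^2t^2$ divides $\mu_i$ and $\nu_i$. The coefficients of order zero change by $O(r/\varrho)$. We solve for the $\alpha$-derivatives and diagonalize the coefficient $\operatorname{diag}(-1,1)+O(r)$ of $\partial_\beta$. This changes the coefficients of order zero by another $O(r/\varrho)$, and gives \eqref{eq:diagonal}.
\end{proof}

From each point, each of the two characteristics of \eqref{eq:diagonal} can be followed in a direction in which $\varrho$ decreases at rate at least $9/10$ with respect to $|d\alpha|$. For the sign $+$, this is the direction of the nearer axis. We call these curves \emph{backward characteristics}. Along them $\alpha+\beta+\kappa\varrho$ does not increase, as long as the constant $\kappa$ is at least $Cr$.

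Suppose that the backward characteristics from all points of a region $\Omega$ stay in $\Omega$ until they reach a set $\Omega_0$. Suppose also that $\varrho^{-10}|R|$ is bounded on $\Omega$ and continuous up to $\Omega_0$. When \eqref{eq:diagonal} is integrated along these curves, the term $\vect c_\pm\cdot R$ contributes at most $\frac49\varrho^{10}\sup_\Omega\varrho^{-10}|R|$. Hence
\begin{equation}\label{eq:gronwall}
 \sup_\Omega\varrho^{-10}|R|\le2\sup_{\Omega_0}\varrho^{-10}|R|+\sup_\Omega\varrho^{-9}|H|.
\end{equation}

We can now state the obstruction. It concerns the thin patch
\[
 \Pi:=\{2\le\alpha+\beta\le2+\epsilon^{1/4},\ |\alpha-\beta|\le1/4\},
\]
which lies in the interior of $\Gamma$, at distance comparable to $\epsilon$ from the origin.

\begin{proposition}\label{prop:obstruction}
Let $M\ge1$. For each small $\epsilon$, the set $\F$ can be divided into at most $\exp(C|\log\epsilon|^2)$ classes with the following property. Let $f_1,f_2$ lie in the same class, and let $U$ be a $C^1$ form such that $U=\tau\cdot dm$ and $LU=0$ outside $\Pi$. Let $c\in[2,2+\epsilon^{1/4}]$, and let $J\subset[-1/4,1/4]$ be an interval. Suppose that $H_+\ge0$ on the band $|\alpha+\beta-c|\le\sqrt\epsilon$, and that $H_+\ge\gamma$ on the part of this band where $\alpha-\beta\in J$. Then
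\[
 |J|\,\gamma\le C\bigl(\epsilon^{1/4}\sup|H|+\epsilon^M\bigr).
\]
\end{proposition}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:sampling} with $N=10M$. Record the values of $f\in\F$ on $Z$ and its Taylor coefficients of order at most four, each to within $\epsilon^{N+1}$. This defines at most $\exp(C|\log\epsilon|^2)$ classes.

For $f_1,f_2$ in one class, we have $|U|\le C\epsilon^N$ on the two sides of $\Gamma$ for $r\le10\epsilon$. By Taylor's formula, the same bound holds on the arc $r=r_1:=\epsilon^{2M}$, since $r_1^5=\epsilon^N$. On $\Gamma$, the quantities $\alpha,\beta,\varrho$ are comparable to $\sqrt{r/\epsilon}$. So on this arc, and on the sides for $r_1\le r\le10\epsilon$,
\[
 \varrho^{-10}|R|\le Cr_1^{-9/2}r_1^5=C\epsilon^M.
\]
Put $\psi:=\alpha+\beta+\sqrt\epsilon\,\varrho$. We apply \eqref{eq:gronwall} to the parts of $\Gamma\cap\{r\ge r_1\}$ where $\psi\le2$ and where $\psi\le3$. Both lie in $\{r\le9\epsilon\}$, and $H=0$ on the first. We obtain
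\[
 |R|\le C\epsilon^M\quad(\psi\le2),\qquad |R|\le C\bigl(\sup|H|+\epsilon^M\bigr)\quad(\psi\le3).
\]

Let $\E:=\epsilon^{1/4}\sup|H|+\epsilon^M$. From a point of $\Gamma$ with $|\alpha+\beta-2|\le2\epsilon^{1/4}$, the backward characteristic with sign $-$ reaches $\{\psi\le2\}$ or a side of $\Gamma$ within length $C\epsilon^{1/4}$. Hence $|R_-|\le C\E$ at such points.

The characteristic with sign $+$ through $\alpha=\beta=c/2$ crosses $\Gamma$ from side to side, and $|\alpha+\beta-c|\le C\epsilon$ on it. Along this curve \eqref{eq:diagonal} becomes
\[
 dR_+/d\alpha=kR_++H_++O(\E)
\]
with a bounded function $k$, and $|R_+|\le C\epsilon^M$ at both ends. Multiply by the integrating factor $\exp(-\int k)$, which lies between two positive constants, and integrate. The assumptions on $H_+$ give $|J|\gamma\le C\E$.
\end{proof}

\section{Non-realizable metrics and rigid cross caps}\label{sec:rigid}
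Let $\mathcal X$ and $\mathcal Y$ be the Fr\'echet spaces of $C^\infty$-maps $\R^2\to\R^3$ and of $C^\infty$ symmetric tensors, respectively, supported in $\Gamma\cap\{r\le1\}$. Their elements are flat. Adding them therefore preserves cross caps, Whitney metrics and their Taylor series. By Baire's theorem, residual subsets of these spaces are dense.

\begin{theorem}\label{thm:generic}
Let $a_{20}>0$.
\begin{enumerate}
\item Let $g$ be a $C^\infty$ Whitney metric. For all $h$ in a residual subset of $\mathcal Y$, the Whitney metric $g+h$ has no $C^6$ realization on any neighborhood of the origin.
\item Let $f$ be a $C^\infty$ cross cap in the form \eqref{eq:normal}, with $(u,v)=(x,y)$. For all $\eta$ in a residual subset of $\mathcal X$, every $C^\infty$ germ isometric to $f+\eta$ is congruent to a germ with the same Taylor series as $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge5$ and large $j$, consider the maps $f_Q+O_3$ on $\mathbb B=\{r\le1/j\}$ with $C^{k+1}$-norm at most $j$. Their closure $\F_{k,j}$ in $C^k$ is compact. Every normalized $C^{k+1}$ realization lies in some $\F_{k,j}$.

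Both parts use the same test functions. Let $\chi\ge0$ be a smooth function supported in $(-1/4,1/4)$ and equal to $1$ on an interval $J$. Let $\omega\ge0$ be smooth, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Set $n_\epsilon:=\lfloor\epsilon^{-1/4}/4\rfloor$ and $c_i:=2+(4i-2)\sqrt\epsilon$. For $I\subset\{1,\dots,n_\epsilon\}$, put
\[
 \phi_I:=\epsilon^l\,\chi(\alpha-\beta)\sum_{i\in I}\omega\Bigl(\frac{\alpha+\beta-c_i}{\sqrt\epsilon}\Bigr).
\]
This function is supported in $\Pi$, and its $C^d$-norm in $(s,t)$ is $O(\epsilon^{l-3d/2})$. Given a $C^\infty$ neighborhood of $0$, we can thus fix $l$ so that it contains all $\phi_I$ for all small $\epsilon$. For small $\epsilon$, the number $2^{n_\epsilon}$ of sets $I$ exceeds the number of classes in Proposition~\ref{prop:obstruction}. If $i\in I\setminus I'$, then
\begin{equation}\label{eq:band}
 \phi_I-\phi_{I'}=\epsilon^l\chi(\alpha-\beta)\qquad\text{for }|\alpha+\beta-c_i|\le\sqrt\epsilon.
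\end{equation}

(1) The set of $h\in\mathcal Y$ such that $g+h$ is realized on $\mathbb B$ by an element of $\F:=\F_{5,j}$ is closed. It suffices to show that it has no interior point. Suppose that $h$ is one. For suitable $l$ and small $\epsilon$, each metric $g+h+\phi_I\,ds^2$ then has a realization $f_I\in\F$.

Take $M:=l+2$. There are $I\ne I'$ such that $f_1:=f_I$ and $f_2:=f_{I'}$ lie in the same class, and we may assume that $I\setminus I'$ is non-empty. By \eqref{eq:mid} and \eqref{eq:leibniz}, the form $U=\tau\cdot dm$ satisfies $LU=\frac12(\phi_I-\phi_{I'})\,\ell(ds^2)$. Therefore
\[
 H_\pm=(\phi_I-\phi_{I'})\bigl(s+O(r^2)\bigr).
\]
By \eqref{eq:band}, Proposition~\ref{prop:obstruction} gives $\epsilon^{l+1}\le C(\epsilon^{1/4}\epsilon^{l+1}+\epsilon^{l+2})$. This is false for small $\epsilon$.

(2) For an $\R^3$-valued homogeneous polynomial $D(s,t)$ of degree $n\ge3$, put
\[
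 \vect H_\pm[D]:=2(sD_{ss}-tD_{tt}-D_s+D_t)\pm4\sqrt{-st}\,D_{st}.
\]
Suppose that $\vect H_+[D]$ vanishes on an open set. Since $\sqrt{-st}$ is not rational, both summands vanish. Then $D=\vect d_1s^n+\vect d_2t^n$ and $n(n-2)(\vect d_1s^{n-1}-\vect d_2t^{n-1})=0$, so $D=0$.

Consequently, the non-zero polynomials $D$ of degree $n$ are covered by countably many closed balls $\mathcal D$ of the following kind. There are a vector $\vect e$ and a function $\chi$ as above such that
\begin{equation}\label{eq:positive}
 \vect e\cdot\vect H_+[D]>0\qquad(D\in\mathcal D,\ \alpha+\beta=2,\ \alpha-\beta\in\operatorname{supp}\chi).
\end{equation}
By homogeneity, this condition does not depend on $\epsilon$.

Fix $n$, $\mathcal D$ and $\F:=\F_{n+2,j}$. Consider the set of $\eta\in\mathcal X$ for which $f+\eta$ is isometric on $\mathbb B$ to some $f'\in\F$ with $f'-f\in\mathcal D+O_{n+1}$. This set is closed, and the countably many sets so defined contain every $\eta$ for which (2) fails. Suppose that $\eta$ is an interior point of one of them. Choose $l$ so large that, for small $\epsilon$, all $\eta+\phi_I\vect e$ lie in this set and are bounded in $C^{n+2}$. Let $f_I\in\F$ be the corresponding maps $f'$.

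Take $M:=l+n$, and choose $f_1=f_I$ and $f_2=f_{I'}$ in one class as before. Put
\[
 \eta':=(\phi_I-\phi_{I'})\vect e,\qquad \bar m:=f+\eta+\tfrac12(\phi_I+\phi_{I'})\vect e,\qquad
 U:=\tau\cdot dm-\eta'\cdot d\bar m.
\]
By \eqref{eq:mid}, $d\tau\cdot dm=d\eta'\cdot d\bar m$. So \eqref{eq:leibniz} gives $LU=\eta'\cdot L\bigl(d(m-\bar m)\bigr)$. The map $m-\bar m$ is bounded in $C^{n+2}$, and equals $D+O_{n+1}$ for some $D\in\mathcal D$ because $\mathcal D$ is convex. Hence
\[
 H_\pm=(\phi_I-\phi_{I'})\bigl(\vect e\cdot\vect H_\pm[D]+O(r^n)\bigr).
\]
By \eqref{eq:band} and \eqref{eq:positive}, Proposition~\ref{prop:obstruction} gives $\epsilon^{l+n-1}\le C(\epsilon^{1/4}\epsilon^{l+n-1}+\epsilon^{l+n})$, which is again false for small $\epsilon$.
\end{proof}

\begin{example}
The cross cap $f=\bigl(u,\ uv+v^3/6,\ (u^2+v^2)/2\bigr)$ is considered in \cite{HNUY1}. By Corollary~\ref{cor:analytic}, it can be isometrically deformed into a normal cross cap. By Theorem~\ref{thm:generic}, there is a $C^\infty$ cross cap with the same Taylor series which is not isometric to any normal cross cap.
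\end{example}

For perturbations of $f_Q$ itself, the equality of Taylor series can be improved to an equality of germs.

\begin{theorem}\label{thm:rigid}
Let $a_{20}>0$. For all $\eta$ in a residual subset of $\mathcal X$, every $C^\infty$ germ isometric to the cross cap $f_Q+\eta$ is congruent to it. In particular, the germ $f_Q+\eta$ has no non-trivial isometric deformation.
\end{theorem}

\begin{proof}
Put $f:=f_Q+\eta$. By Theorem~\ref{thm:generic}, it suffices to show that if $\tau$ is flat and $f+\tau$ is isometric to $f$, then $\tau=0$ near the origin.

\smallskip\noindent\emph{Step 1: a linear estimate on the quadrant $s,t\ge0$.}
Here $f=f_Q$, so that
\[
 h:=d\tau\cdot df_Q=-\tfrac12\,d\tau\cdot d\tau.
\]
By \eqref{eq:leibniz} with $m=f_Q$, the flat form $U=\tau\cdot df_Q=p\,ds+q\,dt$ satisfies
\begin{equation}\label{eq:model}
 p_t+q_s=2h_{12},\qquad sp_s-tq_t-p+q=sh_{11}-th_{22}.
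\end{equation}
Let $T_\rho:=\{s,t\ge0,\ s+t\le\rho\}$. Fix $\rho_0<1/2$ so that everything is defined near $T_{2\rho_0}$, and put $|\phi|_N:=\sup_{T_{\rho_0}}(s+t)^{-N}|\phi|$. We claim that, for all integers $n\ge2$,
\begin{equation}\label{eq:carleman}
 |U|_n\le CnA_n,\qquad A_n:=\max_{|\gamma|\le4}|\partial^\gamma h|_{n+1}+\rho_0^{-n}.
\end{equation}
Constants may now depend on $\tau$ and $\rho_0$, but not on the exponents.

By \eqref{eq:model}, $\psi:=p_t$ satisfies
\[
 s\psi_{ss}+t\psi_{tt}=k:=(sh_{11}-th_{22})_{st}+2t(h_{12})_{tt}.
\]
Regard $\Psi:=\psi_{st}$ as a function of $z=(z_1,z_2)\in\R^2\times\R^2$ through $s=|z_1|^2$ and $t=|z_2|^2$. Then $\Delta\Psi=4k_{st}$ in $\R^4$. Let $\Psi'$ be the product of $\Psi$ with a fixed cutoff function which equals $1$ for $|z|^2\le\rho_0$ and $0$ for $|z|^2\ge2\rho_0$. Then $|\Delta\Psi'|\le CA_n|z|^{2n+2}$, and $\Psi'$ is a constant multiple of the convolution of $\Delta\Psi'$ with $|z|^{-2}$.

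Let $\kappa:=|z|/|z'|$, and let $\mathsf U_i$ be the Chebyshev polynomial of the second kind, evaluated at the cosine of the angle between $z$ and $z'$. Then $|\mathsf U_i|\le i+1$, and the recurrence relation of these polynomials gives
\[
 \frac1{|z-z'|^2}=\sum_{i<2n}\frac{\mathsf U_i\,|z|^i}{|z'|^{i+2}}
 +\frac{\kappa^{2n}(\mathsf U_{2n}-\kappa\,\mathsf U_{2n-1})}{|z-z'|^2}.
\]
Each term of the sum is harmonic in $z'\ne0$. Its integral against $\Delta\Psi'(z')$ vanishes by Green's formula, because $\Psi'$ is flat. Estimating the last term, we get $|\Psi'(z)|\le CnA_n|z|^{2n}$, and so $|\psi_{st}|_n\le CnA_n$.

We now integrate repeatedly. All constants of integration at the origin vanish by flatness, and each step preserves the bound $CnA_n(s+t)^n$. On the axes we have $s\psi_{ss}=k$ and $t\psi_{tt}=k$, respectively. These bound $\psi$ on the axes, and then $\psi_{st}$ bounds it on $T_{\rho_0}$. This bounds $p_t=\psi$ and $q_s=2h_{12}-\psi$, and hence $p(0,t)$ and $q(s,0)$. By \eqref{eq:model},
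\[
 s^2(p/s)_s=sh_{11}-q\quad(t=0),\qquad t^2(q/t)_t=th_{22}-p\quad(s=0),
\]
which bound $p(s,0)$ and $q(0,t)$. Integrating $p_t$ and $q_s$ from the axes, we obtain \eqref{eq:carleman}.

\smallskip\noindent\emph{Step 2: vanishing for $st\ge0$.}
Apply the Landau--Kolmogorov interpolation inequality between $C^0$ and $C^{50}$ on the rescaled triangle $T_\rho$. For $\phi=\tau$ or $\phi=U$, it gives
\[
 \sup_{T_\rho}|\partial^\gamma\phi|\le C\rho^{-|\gamma|}\Bigl(\sup_{T_\rho}|\phi|\Bigr)^{9/10}
 \qquad(|\gamma|\le5,\ \rho\le\rho_0).
\]
For $N\ge100$ put $B(N):=|\tau|_N+\rho_0^{-N}$, which is finite, and $n:=\lfloor9N/5\rfloor-7$. Since $h$ is quadratic in $d\tau$, we have
\[
 \sup_{T_\rho}|\partial^\gamma h|\le C\rho^{-6}\bigl(B(N)\rho^N\bigr)^{9/5}\qquad(|\gamma|\le4),
\]
and so $A_n\le CB(N)^{9/5}$. On the other hand,
\[
 \tau\cdot(\vect e_0+s\vect e_1)=p,\qquad \tau\cdot\vect e_1=p_s-h_{11},\qquad \tau\cdot\vect e_2=q_t-h_{22}.
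\]
By \eqref{eq:carleman} and interpolation, $\sup_{T_\rho}|\tau|\le C\rho^{-1}(nA_n\rho^n)^{9/10}$. With $\vartheta:=81/50$, we conclude that
\[
 B(\vartheta N-9)\le CN\,B(N)^{\vartheta}.
\]
Let $N_0:=100$ and $N_{i+1}:=\vartheta N_i-9$. Then $N_i$ is comparable to $\vartheta^i$, and
\[
 \log B(N_{i+1})\le\vartheta\log B(N_i)+C(i+1).
\]
Hence $\log B(N_i)\le C'N_i$, that is, $|\tau|\le\bigl(e^{C'}(s+t)\bigr)^{N_i}$ for all $i$. Thus $\tau$ vanishes near the origin in the quadrant $s,t\ge0$. By symmetry, the same holds for $s,t\le0$.

\smallskip\noindent\emph{Step 3: vanishing for $st<0$.}
Now let $m:=f+\tau/2$ and $U:=\tau\cdot dm$. Then $d\tau\cdot dm=0$ and $LU=0$. By Step 2, $m-f_Q$ and $U$ vanish to infinite order along the axes near the origin. So Lemma~\ref{lem:diagonal}, with $\epsilon=1$ in \eqref{eq:char-coord}, applies to the whole quadrant $s>0>t$. Moreover, $\varrho^{-10}|R|$ extends continuously by zero to the axes.

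Apply \eqref{eq:gronwall} to $\Omega=\{\alpha+\beta+\varrho\le\delta\}$ with $\delta$ small, taking for $\Omega_0$ its boundary on the axes. We get $U=0$ on $\Omega$. Then $\tau\cdot m_s=p$, $\tau\cdot m_{ss}=p_s$ and $\tau\cdot m_{tt}=q_t$ all vanish, so $\tau=0$ on $\Omega$. The remaining quadrant is treated in the same way.
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{thm:generic} (1) is located at the singular point. Formula \eqref{eq:K} holds for every Whitney metric. If $a_{20}>0$, it shows that $dK\ne0$ at the zeros of $K$ in a punctured neighborhood of the origin. By Lin's theorem \cite{L} and the classical results for $K\ne0$, the metric has a local $C^6$ realization at every point of that punctured neighborhood.
\end{remark}

\end{document}
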